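# Flow properties of the driven Ising chain: rigorous bounds and exact strong-coupling laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady-state flux of the one-dimensional Katz–Lebowitz–Spohn model with Metropolis rates, in the thermodynamic limit and without any closure approximation. For repulsive interactions we prove closed-form upper and lower bounds at every density, temperature and field. For both signs of the interaction we obtain the exact low-temperature flux in the activated regime, prefactor included. The 2-cluster mean-field theory overestimates it by a factor $3/2$ for attraction, and by $\sqrt{3/2}$ for repulsion at half filling. We also prove that the 4-cluster flux is not exact, which settles a question left open by Chowdhury and Wang.

## I. INTRODUCTION

The Katz–Lebowitz–Spohn (**KLS**) model [1] is the standard interacting driven lattice gas. Its basic flow property is the flux $F$ as a function of the density $c$. In one dimension $F(c)$ is known exactly when the rates are tuned to make an Ising measure stationary [1–4]. The Metropolis rates are not of this kind.

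Following earlier cluster calculations [5], Chowdhury and Wang [6] treated the Metropolis chain by 1-, 2- and 4-cluster mean-field theories (**MFT**). These theories carry no error estimate. The 4-cluster flux matched simulations so closely that the authors asked whether it might be exact.

In this paper we derive results for the true flux. Let $J$ be the coupling, $E>0$ the field and $T=1/\beta$ the temperature, and put
$$x=e^{-\beta E},\qquad \epsilon=e^{-\beta(4|J|-E)} .$$
For repulsion ($J<0$) we bound $F$ on both sides for all parameters. We then show that the upper bound becomes exact as $\epsilon\to0$, provided $x$ stays away from 1. In particular, as $\epsilon\to0$ and $c\to1/2$,
$$F(c)\simeq(1-x)\sqrt{(2c-1)^2+\frac{\epsilon}{3-2x}} .\tag{1}$$
For attraction, with $0<E<4J$ fixed and $T\to0$, we show that
$$F(c)\simeq\tfrac13\,e^{-(4J-E)/T}\qquad\text{for every }0<c<1. \tag{2}$$
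Here $\simeq$ means that the ratio tends to 1, and the system size goes to infinity first.

The physical pictures behind these laws are known. The square root in (1) is characteristic of kink nucleation and annihilation [7]. The transfer of single particles and holes between domains, which underlies (2), was used in studies of coarsening [8,9]. What we add is the flux of the microscopic Metropolis chain, with proofs that are uniform in the volume.

Section II defines the models and section III gives the methods. The bounds are derived in section IV, and (1) and (2) in sections V and VI. Section VII compares the results with the cluster theories, and section VIII concludes.

## II. THE MODELS

### A. The KLS model

A ring of $L$ sites carries $N$ particles, with occupation numbers $c_i\in\{0,1\}$ and energy $-4J\sum_i c_ic_{i+1}$. Time is continuous, and the rates are as follows.

| forward jump | its rate | rate of the reverse jump |
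|---|---|---|
| $0100\to0010,\ 1101\to1011$ | $p_0=1$ | $q_0=x$ |
| $1100\to1010$ | $p_1=\min[1,e^{\beta(E-4J)}]$ | $q_1=\min[1,e^{-\beta(E-4J)}]$ |
| $0101\to0011$ | $p_2=\min[1,e^{\beta(E+4J)}]$ | $q_2=\min[1,e^{-\beta(E+4J)}]$ |

In the activated regime $0<E<4|J|$,
$$(p_1,q_1,p_2,q_2)=\begin{cases}(1,\;x^2\epsilon,\;\epsilon,\;1),&J<0,\\ (\epsilon,\;1,\;1,\;x^2\epsilon),&J>0.\end{cases}\tag{3}$$

Let $F_L$ be the stationary flux on the ring. By $F(c)$ we mean any limit point of $F_L$ as $L\to\infty$ and $N/L\to c$. Every result below holds for all such limit points.

### B. Models with an Ising steady state

Give a configuration the weight $z^{\#11}$, where $\#w$ counts the occurrences of the word $w$. As $L\to\infty$ this measure converges to a two-state Markov chain $\nu_{c,z}$, in which $a=P(10)$ solves
$$(c-a)(1-c-a)=za^2,\qquad 0<a<\min(c,1-c).\tag{4}$$
For arbitrary rates $p_k,q_k$ define
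$$v_0=p_0-q_0,\quad v_1=\frac{1+z}{2}\Big(p_1-\frac{q_1}{z}\Big),\quad v_2=\frac{1+z}{2}\Big(\frac{p_2}{z}-q_2\Big).\tag{5}$$
The net probability flows along the three kinds of forward jump, divided by the weight of the initial configuration, are $v_0$, $2v_1/(1+z)$ and $2zv_2/(1+z)$.

Counting the words $110$, $100$, $101$ and their mirror images on a ring gives
$$X\equiv\#1100-\#0011=\#0101-\#1010=\#1011-\#1101=\#0010-\#0100 .$$
If $v_0=v_1=v_2=v$, the net outflow from a configuration is therefore proportional to $-2X+2X/(1+z)+2zX/(1+z)=0$, so the Ising measure is stationary. This is the known solvability condition [1,3]. Summing the flows gives the flux $v\,\Phi(c,z)$, where
$$\begin{aligned}\Phi(c,z)&=P(0100)+P(1101)+\frac{2P(1100)+2zP(0101)}{1+z}\\&=a-\frac{(1-z)^2a^3}{(1+z)\,c(1-c)} .\end{aligned}\tag{6}$$

### C. Comparison between the models

As $z$ grows, $v_1$ increases and $v_2$ decreases. They cross at $z_2=(p_2+q_1)/(p_1+q_2)$, and $\nu_{c,z_2}$ is the 2-cluster solution of Ref. [6]. For the Metropolis rates with $J<0$, the ratio $\vartheta=v_1(z_2)/v_0$ is
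$$\vartheta=\begin{cases}\dfrac{1+x}{2(1+x^2)}+\dfrac{\epsilon(1+x)}4,&E<4|J|,\\[2mm] 1-\dfrac{x(1-x)(1-y)^2}{2(x+y)(1+xy)},&E\ge4|J|,\end{cases}\tag{7}$$
with $y=e^{-4\beta|J|}$. The first line increases with $\epsilon<x$ and joins the second at $\epsilon=x$. Hence $\vartheta<1$, and the solvability condition always fails.

## III. METHODS OF CALCULATION

### A. Heights and coupling

Attach an integer height $h(i)$ to the bond $(i,i+1)$, with $h(i-1)-h(i)=c_i$. A forward jump across the bond raises $h(i)$ by one and a backward jump lowers it by one. The flux is the mean growth velocity. We write $u(i)=h(i)+ci$.

Give each bond a forward and a backward Poisson clock of rate $\Lambda$, where $\Lambda$ bounds all the rates. Each ring of a clock carries a uniform mark in $[0,\Lambda]$. An allowed jump is made if the mark lies below its rate. Copies driven by the same clocks have two properties.

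**Finite speed.** An update reads only the bonds within distance 2. Counting chains of successive rings shows that an influence travels a distance $d\ge C_0t$ in time $t$, to or from a given bond, with probability at most $e^{-d}$. The constant $C_0$ depends only on $\Lambda$.

**Order.** Suppose that the forward rates of $h'$ are at least those of $h$, and its backward rates are at most those of $h$. Suppose also that one of the two copies is the KLS model with $J<0$. Then $h\le h'$ is preserved.

Indeed, the order can fail only where $h(i)=h'(i)$. If $h$ has the pair $10$ at such a bond, so does $h'$, and $c'_{i-1}\ge c_{i-1}$, $c'_{i+2}\le c_{i+2}$. Since $p_1\ge p_0\ge p_2$ for $J<0$, the copy $h'$ jumps forward whenever $h$ does. In the same way $q_2\ge q_0\ge q_1$ makes $h$ jump backward whenever $h'$ does.

This coupling is standard for growth models [10]. It differs from the ordering of occupation numbers studied in Ref. [11].

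### B. Exponential weights

On the ring, with $c=N/L$ and $\lambda>0$, put
$$\omega_i=e^{-\lambda u(i)},\qquad A=\sum_i\omega_i .$$
Such sums are the classical tool for locating the minimum of a branching process [12]. Call a function *covariant* if raising all heights by one multiplies it by $e^{-\lambda}$.

For a covariant $Z>0$, the quantity $\ln Z+\lambda L^{-1}\sum_iu(i)$ depends only on the occupation numbers, so it is bounded. Thus $\mathbb E\ln Z_t=-\lambda F_Lt+O(1)$, and Jensen's inequality gives
$$\mathbb E Z_t\le e^{-\lambda gt}Z_0\ \text{ along a sequence }t\to\infty\quad\Longrightarrow\quad F_L\ge g .\tag{8}$$

## IV. BOUNDS FOR REPULSIVE INTERACTIONS

For $J<0$, all $c,E,T$ and every $z>0$,
$$\min(v_0,v_1,v_2)\,\Phi(c,z)\le F(c)\le\max(v_0,v_1,v_2)\,\Phi(c,z).\tag{9}$$
To prove this, raise each $p_k$ until $v_k$ equals the maximum. The resulting model is solvable, and it grows faster by the order property. Raising each $q_k$ until $v_k$ equals the minimum gives a slower solvable model.

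The choice $z=z_2$ yields
$$\vartheta\,(1-x)\,\Phi(c,z_2)\le F(c)\le(1-x)\,\Phi(c,z_2).\tag{10}$$
The 2-cluster flux is a combination of $v_0,v_1,v_2$ with positive coefficients of sum $\Phi$, so it lies in the same interval. Its ratio to the true flux is therefore between $\vartheta$ and $1/\vartheta$ at every density.

The bounds also prove the dip at half filling observed in Ref. [6]. Suppose $4|J|-E\ge5T$. Then $\vartheta\ge1/2$ and $z_2\le\epsilon<1/144$, so
$$\Phi(\tfrac12,z_2)=\frac{\sqrt{z_2}}{(1+\sqrt{z_2})(1+z_2)}<\frac1{12}.$$
At $c=1/3$ we have $2/9\le a\le1/3$, and (4) and (6) give $\Phi\ge2-7a/2-2/(9a)\ge1/6$. Hence $F(1/2)<(1-x)/12\le F(1/3)$, and likewise for $F(2/3)$.

## V. STRONG REPULSION

### A. The result

Let $J<0$ and $0<E<4|J|$. Define $z_*>0$ by $v_2(z_*)=v_0$, that is,
$$z_*^2+(3-2x-\epsilon)z_*=\epsilon .$$
Then $\epsilon/3\le z_*\le\epsilon$. Put
$$U(c)=(1-x)\Phi(c,z_*),\qquad s=|2c-1|+\sqrt\epsilon .$$
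For $x\le x_0<1$, all $c$ and all sufficiently small $\epsilon$, we prove
$$0\le U(c)-F(c)\le C\,s\,\epsilon^{1/14}\ln(1/\epsilon).\tag{11}$$
In this section constants depend only on $x_0$.

By (4), $1-2a=\sqrt{(2c-1)^2+4z_*a^2}$. By (6) and the first estimate of appendix A, $\Phi=1-2a+O(s^2)$. Since $z_*\simeq\epsilon/(3-2x)$, Eq. (11) implies (1).

The left inequality in (11) follows from (9), because $\vartheta<1$ gives $z_*<z_2$ and hence $v_1(z_*)<v_0$. For the right inequality, note that the faster solvable model differs from the true one only in $p_1$. This is the rate at which two adjacent *defects*, $11$ and $00$, annihilate. We show that delaying this step has little effect.

### B. Growth over a finite time

Choose
$$n=\lceil\epsilon^{-1/7}\rceil,\quad\tau=\lceil n^2/s\rceil,\quad K=s\tau,\quad W=C_0\tau,\quad R=nW,$$
with $C_0$ a large integer. Let $h^\pm$ be the two solvable models of section IV at $z=z_*$. Their rates are at most 5, and they retain the rates $p_2,q_1\le\epsilon$ that create defects.

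On the infinite chain, start $h^-\le h\le h^+$ from the same sample of $\nu=\nu_{c,z_*}$. Define
$$f(h)=\min_{|i|\le R}u(i),\qquad G=f(h_\tau)-\max_{|i|\le R}u_0(i).$$
Write $\|Y\|=\inf\{t:\mathbb Ee^{|Y|/t}\le2\}$. Appendix A shows that the stationary processes $h^\pm$ satisfy
$$\Big\|\max_{|i|\le R}|u^\pm_t(i)-u_t^\pm(0)|\Big\|\le C\sqrt{nK},\qquad\|u^\pm_\tau(0)-u_0(0)\|\le CK .\tag{12}$$
Consequently $\|G\|\le CK$.

Let $P_t$ be the true semigroup. Let $\chi_i$ indicate the word $1100$ centred on bond $i$, and let $h^i$ be the result of the forward jump there. Duhamel's formula and the stationarity of $h^+$ give
$$\mathbb Ef(h^+_\tau)-\mathbb Ef(h_\tau)=(p_1^+-1)\int_0^\tau\! dt\sum_i\mathbb E_\nu\big[\chi_i\,(P_tf(h^i)-P_tf(h))\big].\tag{13}$$
The order $h\le h^i\le h+1$ is preserved. The difference on the right is thus at most the probability that the two copies differ in $[-R,R]$ at time $t$. Also $\mathbb E_\nu\chi_i=z_*a^3/[c(1-c)]\le\epsilon$.

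Take $t_0=C_1\ln(1/\epsilon)$ and $r_0=C_2t_0$, with $C_1,C_2$ large. Given $\chi_i=1$, exclude three events.

1. Another defect lies initially within distance $r_0$ of $i$. This has probability at most $Csr_0$ (appendix A).
2. A mark below $\epsilon$ occurs in this window before $t_0$. This has probability at most $C\epsilon r_0t_0$.
3. An influence from bond $i$, or from an end of the window, travels a distance $r_0/2$ before $t_0$. This has probability at most $C\epsilon$.

Outside these events, the copy started from $h^i$ is alternating and motionless in the middle of the window. The other copy lies below it on $k$ consecutive bonds. The number $k$ increases at rate $2x$ and decreases at rate 2, or at rate 1 when $k=1$. Since $x\le x_0$, it reaches zero before $t_0$ except with probability $\epsilon$.

The copies therefore coalesce by time $t_0$ except with probability $Cs\ln(1/\epsilon)$. The terms of (13) with $|i|\le2R$ sum to at most $C\epsilon RK\ln(1/\epsilon)$. By finite speed the others sum to at most $C$. Using (12) and $\epsilon/s\le\sqrt\epsilon$, we obtain
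$$\mathbb EG\ge U\tau-C\sqrt{nK}-CnK^2\sqrt\epsilon\,\ln(1/\epsilon).\tag{14}$$

### C. Passage to the steady state

Take a ring with $L>10R$ and $|N/L-c|R\le1$, started from any configuration. For $0\le j\le n$ let $I_j=\{|i|\le(n-j)W\}$, and let $\mu_j$ be the minimum of $u$ on $I_j$ at time $j\tau$.

At that time draw a fresh sample of $\nu$. Shift it by the largest integer that keeps its maximum of $u$ on $[-R,R]$ at or below $\mu_j$. Run it with the clocks of the ring on $[-2R,2R]$. Unless an influence crosses from outside $I_j$ into $I_{j+1}$, the order property gives
$$\mu_{j+1}-\mu_j\ge G-1,$$
with a copy of $G$ independent of the past.

The exception has probability at most $Ce^{-W}$. On it, the loss is at most the largest number of rings at one bond of $[-R,R]$. By the Cauchy–Schwarz inequality, it contributes at most $e^{-\tau}$ to the expectation below if $C_0$ is large.

Choose $\lambda=1/(K\sqrt n)$. Since $\|G\|\le CK$, expansion to second order gives
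$$\mathbb E\big[e^{-\lambda(\mu_{j+1}-\mu_j)}\,\big|\,\text{past}\big]\le\exp[-\lambda(\mathbb EG-1)+C/n].$$
Now $\mu_n=u_{n\tau}(0)$ and $e^{-\lambda\mu_0}\le\sum_{|i|\le R}e^{-\lambda u_0(i)}$. Iterate over $j$, replace $c$ by $N/L$ at the cost of a constant factor, and sum over the position of the origin. The result is
$$\mathbb EA_{n\tau}\le CR\,e^{-n\lambda(\mathbb EG-1)}A_0 .$$
This holds for every initial configuration, so it can be iterated in time. Then (8) and (14) give
$$F_L\ge U-Cs\Big[\sqrt{n/K}+nK\sqrt\epsilon\,\ln(1/\epsilon)+n^{-1/2}\ln(CR)\Big].$$
Each term in brackets is $O(\epsilon^{1/14}\ln(1/\epsilon))$. This proves (11).

## VI. STRONG ATTRACTION

We now prove (2). The order property fails for $J>0$, so we work directly with exponential weights. Here $c=N/L$ stays in a compact subset of $(0,1)$, on which the constants $C,\kappa>0$ may depend. The parameter $\lambda$ is small and fixed, while $x,\epsilon\to0$ as $T\to0$.

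Cut the configuration into blocks $1^\ell0^m$. Each block has one bond $10$, its *corner*, where $\omega$ is largest within the block. A corner is *slow* if $\ell,m\ge2$ and *fast* otherwise. By (3), slow corners jump forward at rate $\epsilon$ and fast ones at rate 1. Let $S$ be the total weight of all corners, and $V$ that of the fast ones.

Let $\mathcal L$ be the generator. Let $\mathcal L_0$ be its part of rate 1, consisting of the forward jumps at fast corners and the mergers $1010\to1100$. Under $\mathcal L_0$ slow corners remain slow, $S$ never increases, and
$$|\mathcal L_0A|\le C\lambda V,\qquad|\mathcal L_0S|\le CV .$$

### A. Relaxation of the fast corners

For a fast corner put $k=\ell+m-1$. With $d=\lceil\lambda^{-1/2}\rceil$ define
$$\varphi(k)=\sqrt{\min(k,d)},\qquad Q=\sum_{\rm fast}\omega_i\,\varphi(k_i).$$
Then $V\le Q\le\sqrt d\,V$. Also $Q\le CA$, because the block contains $\min(k,d)$ bonds of weight at least $e^{-2}\omega_i$. We claim that
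$$\mathcal L_0Q\le-\kappa\lambda^{3/4}V .\tag{15}$$

Consider a fast corner with $k\ge2$. Its own jump lowers $k$ by one and multiplies its weight by $e^{-\lambda c}$ or $e^{-\lambda(1-c)}$. Its neighbours raise $k$ by one at rate at most 1, or else make it slow. Mergers only remove terms from $Q$. The drift per unit weight is thus at most
$$e^{-\lambda\min(c,1-c)}\varphi(k-1)+\varphi(k+1)-2\varphi(k).$$
This is at most $-d^{-3/2}/4$ for $k\le d$, and at most $-\kappa\lambda\sqrt d$ for $k>d$.

A corner with $k=1$ disappears at rate 1 and passes to $k=2$ at rate at most 2. Its drift is at most $2(\sqrt2-1)-1<0$. This proves (15).

Under $\mathcal L_0$, therefore, $\mathbb EV_t\le e^{-\kappa\lambda t}Q_0$ with a new $\kappa$, and
$$|e^{t\mathcal L_0}A-A|\le C\lambda\int_0^\infty\mathbb EV_{t'}\,dt'\le C\lambda^{1/4}Q\le C\lambda^{1/4}A .\tag{16}$$

### B. A single activated jump

Start from a configuration with only slow corners. Let the corner at bond $i$ jump, and run $\mathcal L_0$ until all motion stops. Let $\Delta$ denote the total change. Let $\rho_i$ be the weight of the bonds inside the block, with the corner counted twice. We show that, for an absolute constant $b$ and small $\lambda$,
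$$\mathbb E\Delta S\le-\frac\lambda3(1-\lambda)\,\omega_i,\qquad-\mathbb E\Delta(A-b\lambda S)\le\frac\lambda3\,\rho_i .\tag{17}$$

*Case $\ell,m\ge3$.* The jump produces $110100$, and three outcomes are equally likely. The jump is undone, or the particle crosses the run of holes, or the hole crosses the run of particles. Hence
$$\mathbb E\Delta S=\tfrac13\big(e^{-\lambda c}+e^{-\lambda(1-c)}-2\big)\omega_i,\qquad-\mathbb E\Delta A=\tfrac13(1-e^{-\lambda})\rho_i ,$$
which gives (17).

*Case $\ell=2$.* The jump leaves two isolated particles. On an empty half-line their separation would perform a symmetric random walk until they recombine, with the pair shifted by $D\ge0$. The variable $D$ is almost surely finite and has infinite mean.

In the actual block, the corner moves by $D$ if $D\le m-2$. Otherwise both particles join the next cluster and the corner disappears. In either event
$$\Delta S\le-(1-e^{-\lambda cD})\,\omega_i,\qquad-\Delta A\le2\lambda\min[(D+1)\omega_i,\rho_i].$$
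Since $\mathbb ED=\infty$, the first inequality of (17) holds for small $\lambda$.

For the second, choose $m_0$ with $\mathbb E\min[1,e(D+1)/m_0]\le1/6$, and take $\lambda\le1/m_0$. If $m\ge m_0$, then $\rho_i\ge m_0\omega_i/e$, so $-\mathbb E\Delta A\le\lambda\rho_i/3$. If $m<m_0$, then $-\Delta A\le2\lambda m_0\omega_i$ and $\mathbb E\Delta S\le-P(D\ge m_0)\,\omega_i$. The choice $b=2m_0/P(D\ge m_0)$ covers both cases.

The case $m=2$ follows by particle–hole symmetry. Finally, summing the geometric weights along each run of holes gives
$$\sum_{\rm corners}\rho_i=A+S-\sum_{\text{bonds }01}\omega_j\le(1+\lambda)A .\tag{18}$$

### C. Two drift inequalities

For $f=A$ or $S$, put $\bar f=\sigma^{-1}\int_0^\sigma e^{t\mathcal L_0}f\,dt$. Then $\mathcal L_0\bar f=(e^{\sigma\mathcal L_0}f-f)/\sigma$, so $\mathcal L_0\bar S\le0$ and $|\mathcal L_0\bar A|\le C_\lambda V/\sigma$. Define
$$Z=\bar S+\eta Q,\qquad Y=\bar A-b\lambda\bar S-\eta Q .$$
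For $0<\eta\le\lambda$, Eq. (16) gives $|Y-A|\le C\lambda^{1/4}A$.

By finite speed, a jump at bond $i$ changes $\bar f$ by $\omega_i$ times a factor bounded in terms of $\lambda$ and $\sigma$. The dependence of this factor on sites beyond a distance $R$ vanishes uniformly as $R\to\infty$.

Call a slow corner *quiet* if no fast corner lies within distance $R$. Its neighbourhood can be extended to a configuration with only slow corners. There the change of $\bar f$ is within $C_\lambda\omega_i/\sigma$ of the total change computed in subsection B, because $\mathbb EV_t$ decays exponentially.

Choose $\eta$ small, then $\sigma$ large, then $R$ large. We can thereby ensure two properties for all large $L$.

- The changes of $Z$ and $Y$ at a quiet corner obey the respective bounds (17), up to an error $\lambda^2\omega_i$.
- Both $\mathcal L_0Z$ and $-\mathcal L_0Y$ are at most $-\tfrac12\eta\kappa\lambda^{3/4}V$, by (15).

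These choices do not involve $T$ or $L$. The jumps of rate $x$, and those at slow corners that are not quiet, occur within distance $R$ of a fast corner. They contribute at most $C_*(x+\epsilon)V$ to either drift, with $C_*$ independent of $T$ and $L$. The jumps $0011\to0101$ contribute at most $C_*x^2\epsilon S$.

The quiet corners have total weight at least $S-C_*V$, and $Z\le S+\eta\sqrt d\,V$. Together with (18), this gives, for small $T$ and in every configuration,
$$\mathcal LZ\le-\frac{\lambda\epsilon}3(1-5\lambda)Z,\qquad-\mathcal LY\le\frac{\lambda\epsilon}3(1+5\lambda)A .\tag{19}$$

### D. The flux

The first inequality in (19), with (8), gives $F_L\ge(1-5\lambda)\epsilon/3$.

For the upper bound, let $\langle\cdot\rangle$ denote the steady-state average. Put $\Gamma=\langle\sum w|\Delta A|/A\rangle$, where the sum runs over the possible jumps, $w$ is the rate, and $\Delta$ now refers to one jump. Since $\langle\mathcal L\ln A\rangle=-\lambda F_L$ and $|\Delta A|\le2\lambda A$,
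$$|\lambda F_L+\langle\mathcal LA/A\rangle|\le2\lambda\Gamma .\tag{20}$$
If $B$ is covariant, then $\langle\mathcal L(B/A)\rangle=0$. Moreover $\Delta(B/A)=\Delta B/A-(B'/A')\Delta A/A$, where primes denote values after the jump. Therefore
$$|B|\le\theta A\quad\Longrightarrow\quad|\langle\mathcal LB/A\rangle|\le\theta\,\Gamma .\tag{21}$$

It remains to bound $\Gamma$. Let $M$ be the weight of the central bonds of the words $1010$. Separating the backward jumps, and noting that each merger removes a corner, we have
$$\Gamma\le-\langle\mathcal LA/A\rangle+C\lambda\langle(M+xV+\epsilon S)/A\rangle,\qquad\mathcal LS\le-\tfrac12M+C(xV+\epsilon S).$$
Also $\lambda\langle V/A\rangle\le2\Gamma$. Equation (20), and (21) with $B=S$, then give $\Gamma\le\lambda F_L+C(\lambda+x)\Gamma+C\lambda\epsilon$. Hence $\Gamma\le C\lambda(F_L+\epsilon)$.

Now apply (21) to $B=Y-A$, and use (19) and (20):
$$F_L\le\frac\epsilon3(1+5\lambda)+C\lambda^{1/4}(F_L+\epsilon).$$
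Letting $L\to\infty$, then $T\to0$, then $\lambda\to0$ proves (2).

## VII. COMPARISON WITH THE CLUSTER THEORIES

Let $F_{2c}$ and $F_{4c}$ be the 2- and 4-cluster fluxes.

For attraction, $z_2\simeq2/\epsilon$ and $a^2\simeq c(1-c)/z_2$ as $T\to0$. Thus $F_{2c}\simeq a^2/c+a^2/(1-c)\simeq\epsilon/2$. By (2), $F_{2c}/F\to3/2$ at every density.

For repulsion, take $c=1/2$ and let $\epsilon\to0$ with $x\le x_0$. Then $z_2=\epsilon(1+x^2)/2$ and $F_{2c}\simeq(1-x)\sqrt{z_2}$. Appendix B shows that every positive solution of the 4-cluster equations has
$$F_{4c}\simeq(1-x)\sqrt{\epsilon\,\frac{1+2x+3x^3}{3+x+2x^2}} .\tag{22}$$
Dividing by (1),
$$\Big(\frac{F_{2c}}F\Big)^2\simeq\frac{(3-2x)(1+x^2)}2,\qquad\Big(\frac{F_{4c}}F\Big)^2\simeq1+\frac{3x(1-x)(1-x+2x^2)}{3+x+2x^2}.\tag{23}$$

The last expression exceeds 1 for all $0<x<1$, so **the 4-cluster flux is not exact**. At $E=T\ln2$ and strong repulsion it is too large by the factor $\sqrt{19}/4$, about 9%. The discrepancy vanishes as $x\to0$. This is consistent with the close agreement that Ref. [6] reports at $E/T=6$. In the same limit the 2-cluster theory remains too large by $\sqrt{3/2}$.

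We also obtain the weight of long gaps. In the true steady state with $N=L/2$, symmetry gives $P(110)=P(100)$. The balance (B1) below holds exactly, so $F_L=2(1-x)P(100)+O(\epsilon)$. The probability $2P(100)$ of a distance headway of at least 2 is therefore asymptotic to $\sqrt{\epsilon/(3-2x)}$.

## VIII. CONCLUSION

We have bounded the flux of the repulsive Metropolis chain for all parameters and proved its dip at half filling. For both signs of the interaction we have found the exact low-temperature flux in the activated regime. These results determine the strong-coupling error of the 2-cluster theory and rule out exactness of the 4-cluster theory.

For attraction our result is asymptotic, with no explicit rate of convergence. The methods rely on a height function and do not cover two dimensions.

## APPENDIX A

We prove (12). Under $\nu$, the probabilities of repeating a 1 and a 0 are $1-a/c$ and $1-a/(1-c)$. Their sum is at most $2(1-2a)\le2s$. The second eigenvalue of the chain is $\xi=1-a/[c(1-c)]\in[-1,0]$.

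The sums $M_j=\sum_{i=1}^j[(c_i-c)-\xi(c_{i-1}-c)]$ form a martingale whose increments are bounded by 1 and have conditional variance at most $2s$. Moreover $|u(j)-u(0)|\le|M_j|+1$. Freedman's inequality [13] gives
$$P\Big(\max_{j\le R}|M_j|\ge t\Big)\le2\exp\Big[-\frac{t^2}{2(2sR+t)}\Big].$$
The chain is reversible, so the same holds for negative $j$. Since $sR=C_0nK$, the first bound in (12) follows.

Let $\mathcal N$ count the jumps of $h^\pm$ across the bonds $1,\dots,\tau$ up to time $\tau$. Their total rate $w_t$ is at most $C(\mathcal D_t+\epsilon\tau)$, where $\mathcal D_t$ is the number of defects on the sites involved. Under $\nu$ this number is dominated by a binomial variable of mean at most $CK$.

The process $\exp[2\mathcal N_t/\tau-(e^{2/\tau}-1)\int_0^tw_{t'}\,dt']$ is a martingale. The Cauchy–Schwarz inequality, Jensen's inequality in time and stationarity give
$$\mathbb Ee^{\mathcal N/\tau}\le\big(\mathbb E_\nu e^{Cw}\big)^{1/2}\le e^{CK}.$$
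Thus $\|\mathcal N/\tau\|\le CK$. The difference $|u^\pm_\tau(0)-u_0(0)|$ is at most $\mathcal N/\tau$ plus the oscillations of $u_0$ and $u_\tau^\pm$ on $[0,\tau]$. This gives the second bound in (12).

## APPENDIX B

We prove (22). We use the 4-cluster closure in its standard normalized form, in which longer words are generated by a Markov chain of order three. For example,
$$P(110100)=\frac{P(1101)P(1010)P(0100)}{P(101)P(010)} .$$
Put $\alpha=P(1100)$, $\gamma=P(0011)$, $g=P(1010)$ and $g'=P(0101)=g+\alpha-\gamma$. At half filling, $r\equiv P(11)=P(00)$. Stationarity of the words $11$, $1100$ and $0011$ reads
$$\alpha+\gamma=\epsilon g'+x^2\epsilon g,\tag{B1}$$
$$\begin{aligned}&x^2\epsilon g+2P(110100)+\epsilon[P(110101)+P(010100)]\\&\qquad=\alpha+x[P(101100)+P(110010)]+P(001100)+P(110011),\end{aligned}\tag{B2}$$
$$\begin{aligned}&\epsilon g'+2xP(001011)+x^2\epsilon[P(101011)+P(001010)]\\&\qquad=\gamma+P(10011)+P(00110).\end{aligned}\tag{B3}$$

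We first show that defects are dilute. By (B1), $\alpha+\gamma\le4\epsilon g$. Put $\theta_+=P(1101)/P(101)$ and $\theta_-=P(0100)/P(010)$. Equation (B2) gives $2\theta_+\theta_-g\le3\alpha$, so one of $\theta_\pm$ is $O(\sqrt\epsilon)$. The equations are invariant under particle–hole exchange combined with reflection, so we may assume that it is $\theta_+$. Then $P(1011)/P(101)$ and $P(110)/g$ are also $O(\sqrt\epsilon)$.

The word $111$ is destroyed at rate at least $P(1110)$. It is created only from $1011$ or $1101$. The rate of creation is at most $\epsilon$, unless the jumping particle has an occupied neighbour, which has conditional probability $O(\sqrt\epsilon)$. Hence $P(1110)\le C\sqrt\epsilon\,P(110)$. The same balance for $1111$ gives $P(11110)\le C\sqrt\epsilon\,P(1110)$, which by the closure means $P(1111)\le C\sqrt\epsilon\,P(111)$.

It follows that $P(111)=O(\sqrt\epsilon\,r)$ and $r=O(\sqrt\epsilon\,g)$. Therefore $\theta_-\le r/g=O(\sqrt\epsilon)$, and the same estimates hold for holes. In particular $g,g'=\tfrac12+O(\sqrt\epsilon)$, while $P(110100)$ and $P(001011)$ both equal $2r^2+O(\epsilon^{3/2})$.

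Up to errors $O(\epsilon^{3/2})$, Eqs. (B1)–(B3) now give
$$\alpha+\gamma=\frac{\epsilon(1+x^2)}2,\qquad(1+2x)\alpha\le\frac{x^2\epsilon}2+4r^2,\qquad3\gamma=\frac\epsilon2+4xr^2 .$$
These force $r^2\ge\epsilon/20$ for small $\epsilon$. Then $P(001100)$ and $P(110011)$ are $O(\alpha\gamma/r)=O(\epsilon^{3/2})$, so the middle relation is also an equality. Solving the three equations,
$$4r^2=\epsilon\,\frac{1+2x+3x^3}{3+x+2x^2}+O(\epsilon^{3/2}).$$
Since $F_{4c}=2(1-x)r+O(\epsilon)$, Eq. (22) follows.
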